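\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\Prop}{\mathrm{Prop}}
\newcommand{\Same}{\mathrm{PropSame}}

\title{Fair and Square, Briefly:\\ Short Proofs for Cake-Cutting in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A square cake is divided among $n$ agents, each of whom must receive a square or a fat rectangle. Segal-Halevi, Nitzan, Hassidim and Aumann bounded the fraction of the value that can be promised to everyone, when the cake is enclosed by zero to four walls. We give a short, self-contained proof of all these bounds. Three inductions replace their six recursive procedures and two geometric appendices, and one nesting lemma drives all the impossibility results. No bound is weakened, and the two impossibility bounds for the unbounded plane are improved.
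\end{abstract}

\section{Introduction}

When pieces may have any shape, each of $n$ agents can be given $1/n$ of a cake by his own measure \cite{Steinhaus}. Applied to land, the classical procedures produce narrow strips. Asking for squares makes the plots usable, but it has a cost.

\begin{example}
All the value of a square field lies in four equal wells at its corners. A square plot that reaches two wells covers the centre of the field. So if two heirs want square plots, one of them gets at most a quarter of the value.
\end{example}

Segal-Halevi, Nitzan, Hassidim and Aumann \cite{FS} showed that this cost is only a constant factor, and in several cases they determined it exactly. Their bounds are easy to state, but the proofs are long. Our purpose is to prove them briefly.

\subsection{Walls and fat rectangles}

A \emph{wall} is a side of the cake that pieces may not cross. With four walls, the pieces lie in the unit square. With three, the value lies in the unit square and the pieces lie in $[0,1]\times[0,\infty)$. With two, one or zero walls, the cake is a quarter-plane, a half-plane or the plane. A rectangle is \emph{$R$-fat} if the ratio of its sides is at most $R$. Squares are the case $R=1$.

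\subsection{Results}

\begin{theorem}\label{main}
Let $n\ge2$, and let the pieces be $R$-fat rectangles, $R\ge1$. In each row of the table, every agent can be guaranteed the fraction listed under Possibility. No fraction above the one listed under Impossibility can be guaranteed, even to agents with identical valuations.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Cake & Impossibility & Possibility\\ \hline\hline
4 walls, $R<2$ & $1/(2n)$ & $1/(4n-4)$;\quad same: $1/(2n)$\\ \hline
4 walls, $R\ge2$ & $1/(2n-1)$ & $1/(4n-5)$;\quad same: $1/(2n-1)$\\ \hline
3 or 2 walls & $1/(2n-1)$ & $1/(2n-1)$\\ \hline
1 wall & $1/(\frac32n-1)$ & $1/(2n-2)$\\ \hline
0 walls, axis-parallel pieces & $1/(\frac54n-1)$ & $1/\max(2n-4,n)$\\ \hline
0 walls, mutually parallel squares & $1/\max(n,\frac{20n-22}{19})$ & $1/\max(2n-4,n)$\\ \hline
\end{tabular}
\end{center}
Here ``same'' marks a guarantee for identical valuations. All guarantees are attained with axis-parallel pieces, which are squares except in the second row. With four walls, guillotine (edge-to-edge) cuts suffice.
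\end{theorem}

This is Table 1 of \cite{FS}, except that the last two impossibility bounds there are the weaker $1/(\frac{10}{9}n-1)$ and $1/(\frac{30}{29}n-1)$. The guarantees of \cite{FS} for cakes of irregular shape are applications of the bound $1/(2n)$, and we do not revisit them.

\subsection{Techniques}

Each part of the proof starts from an idea of \cite{FS} and removes the bookkeeping around it.

\begin{itemize}
\item \textbf{Four walls, identical valuations.} We keep their slicing, and their dichotomy for a thin rectangle: $n$ squares fit inside it, or $n+1$ fit with overflow. They track the overflowing squares, delete the largest, and prove that the rest do not collide. We record a single height instead (Lemma~\ref{height}). Collisions are then avoided by comparing two numbers, and fat rectangles need no procedure of their own.

\item \textbf{Three and two walls.} We keep their rule of allocating the corner square with the lowest top, and their count of one unit per level of the floor. After each allocation they repair the remaining region to keep it shallow. We allow a part of it to be deep if it is worth at most one unit. This weaker invariant needs no repair. Two walls are a special case, so their staircase procedure and Staircase Lemma are not needed.

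\item \textbf{Four walls, different valuations.} The cuts here are theirs. Viewing an open side as a worthless half of a rectangle merges their two procedures and the fat-rectangle variant into one induction. One lemma replaces three case analyses.

\item \textbf{Impossibility.} The pools and the three- and four-point configurations come from \cite{FS}. So does the idea of shrinking one arrangement into another, which they credit to Boris Bukh. Our six-point configuration is a tilted version of theirs. The tilt lets us treat the plane like the other cakes, with no computer calculation.
\end{itemize}

\subsection{Paper structure}

Section~\ref{model} fixes the model and Section~\ref{imp} proves the impossibility results. Section~\ref{tools} gives two tools, and Section~\ref{proc} proves the possibility results. Section~\ref{future} lists what remains open.

\subsection{Related work}

The closest work is \cite{FS}, and we know of no shorter proof of its bounds. Later papers on square plots study envy-freeness \cite{EF}, where the bound $1/(2n)$ serves as a tool, and maximin shares \cite{ESS}. Dividing the agents into two groups along with the cake is a standard device \cite{EP}. A discrete relative of the problem is to match points by disjoint squares \cite{Abrego}; among $m$ points in general position, $\lceil(m-1)/4\rceil$ pairs can be so matched \cite{BMS}. Our proofs assume none of these results.

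\section{Model and Terminology}\label{model}

Agent $i$ has a value measure $V_i$ on the cake $C$, given by a bounded non-negative density with bounded support. Thus lines are worthless, and the value of a rectangle varies continuously with its sides. A \emph{piece} is a closed $R$-fat rectangle in $C$, in any orientation unless we say otherwise. Two pieces \emph{overlap} if their interiors meet. The infinite squares permitted in \cite{FS} can be replaced by large finite ones of the same value.

For a given cake and family of pieces, $\Prop(n)$ is the largest fraction of $V_i(C)$ that can be guaranteed to every agent $i$ by non-overlapping pieces. $\Same(n)$ is the same quantity when all the $V_i$ are equal. Clearly $\Prop(n)\le\Same(n)\le1/n$.

To \emph{serve} some agents is to give them non-overlapping pieces, each worth at least $1$ to its owner. To prove $\Prop(n)\ge1/D$, we scale the measures so that $V_i(C)=D$ and serve everyone.

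\section{Impossibility Results}\label{imp}

A \emph{pool} is a small square with one unit of value spread evenly over it. An \emph{arrangement} $P$ is a finite non-empty set of pools, and it defines the common valuation of the agents. A piece is \emph{rich} if it is worth more than $1$. Let $\rho(P)$ be the largest number of non-overlapping rich pieces, and call $d(P)=|P|-\rho(P)$ the \emph{defect}. Adding up values shows that $d(P)\ge1$. If $\rho(P)<n$, then $\Same(n)\le1/|P|$.

\begin{lemma}[Nesting]\label{nest}
Let $Z\subset C$ be finite. Suppose that at most $r$ non-overlapping pieces can each contain two points of $Z$. Then there is $\epsilon>0$ such that, whenever an arrangement $P_z$ lies within distance $\epsilon$ of each $z\in Z$,
\[
d\Big(\bigcup_{z\in Z}P_z\Big)\ \ge\ \sum_{z\in Z}d(P_z)-r .
\]
If the pieces must share an orientation $\theta$, and the hypothesis holds for all $\theta$ in a compact set, then one $\epsilon$ works for all these $\theta$.
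\end{lemma}

\begin{proof}
A rich piece either meets the pools of just one $P_z$, or comes within $\epsilon$ of two points of $Z$. It suffices to show that, for small $\epsilon$, at most $r$ non-overlapping pieces do the latter.

Otherwise, take $r+1$ such pieces for each term of a sequence $\epsilon\to0$. Shorten every side longer than $\operatorname{diam}Z+1$ to that length, keeping two points near $Z$ in the piece. This preserves fatness and orientation. Now pass to a convergent subsequence. Each limit contains two points of $Z$, so by fatness it is a non-degenerate piece. The limits do not overlap, a contradiction.
\end{proof}

\begin{corollary}\label{iterate}
Suppose also that $|Z|=r+2$ and that $C$ is invariant under dilations about some $z_0\in Z$. Then for all $k\ge0$ and $N>(r+1)k$, some arrangement of $N$ pools has defect greater than $k$. Consequently
\[
\Same(n)\le\frac{1}{n+\lfloor(n-1)/r\rfloor}.
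\]
\end{corollary}

\begin{proof}
Start with any $N-(r+1)k$ pools, and repeat the following $k$ times. Shrink the arrangement towards $z_0$, and add one pool near each other point of $Z$. Each round adds $r+1$ pools and raises the defect by at least $(r+1)-r=1$. For the last assertion, take $k=\lfloor(n-1)/r\rfloor$ and $N=n+k$.
\end{proof}

\subsection{Impossibility results for one to four walls}

Let $O=(0,0)$, $A=(1,0)$ and $T=(0,2)$. Call a rectangle in the half-plane $y\ge0$ \emph{rightward} if (1) it contains the segment $OA$, or (2) it contains $OT$ and its interior meets $TA$, or (3) it contains $TA$.

\begin{lemma}\label{right}
Any two rightward rectangles overlap.
\end{lemma}

\begin{proof}
A rectangle of type (1) contains $[0,1]\times[0,\eta]$ for some $\eta>0$. One of type (2) contains a triangle $OTP$ with $P\in TA$ and $P\ne T$. So rectangles of these two types all contain a thin sector at $O$ next to $OT$, and they overlap each other. Their interiors meet $TA$, so they also overlap those of type (3). Two non-overlapping rectangles of type (3) would be separated by the line $TA$. The one on the side of $O$ would then cross the $x$-axis at $A$.
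\end{proof}

\begin{claim}
With two, three or four walls, $\Same(n)\le1/(2n-1)$. With four walls, $R<2$ and $n\ge2$, $\Same(n)\le1/(2n)$. With one wall, $\Same(n)\le1/(\frac32n-1)$.
\end{claim}

\begin{proof}
In the quarter-plane, a piece containing $O$ has two sides on the axes. Hence every piece containing two points of $\{O,A,T\}$ is rightward, and Corollary~\ref{iterate} applies with $r=1$. The resulting arrangement can be shrunk into a corner of a cake with three or four walls, where fewer pieces are available.

Next let $C$ be a square, $R<2$, and $Z$ the four corners. A piece containing two corners has the centre in its interior, so $r=1$. At one corner put the quarter-plane arrangement with $2n-3$ pools and defect at least $n-1$. At each other corner put one pool. This gives $2n$ pools with defect at least $n+1$.

In the half-plane, add the point $A'=(-1,0)$. A piece containing $OT$ contains a right-angled sector at $T$ that includes the direction $TO$. Both $TA$ and $TA'$ are less than $45^\circ$ from $TO$, so the interior of the piece meets one of them. Hence every piece containing two points of $\{O,A,A',T\}$ is rightward or is the mirror image of a rightward piece. Corollary~\ref{iterate} applies with $r=2$.
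\end{proof}

\subsection{Impossibility results for zero walls}

\begin{lemma}\label{six}
Let $0<\delta<1/(3R)$ and $|a|<1$. At most four non-overlapping axis-parallel pieces can each contain two of the six points $\pm(1,\delta)$, $\pm(3,3\delta)$, $\pm(a,3R)$.
\end{lemma}

\begin{proof}
Call the first four points \emph{middle} points. The vertical lines through them bound three open \emph{columns} of width $2$. Call a piece \emph{upper} if it contains $(a,3R)$ and a middle point. Otherwise call it \emph{lower} if it contains $(-a,-3R)$ and a middle point, and \emph{flat} if not. A piece containing both $\pm(a,3R)$ is at least $6$ wide, so it is upper. Thus a flat piece contains two consecutive middle points and their bounding box. Assign it to the column between them. Each column gets at most one flat piece.

An upper piece contains $\{a\}\times[3\delta,3R]$. It is therefore wider than $2$, and it enters the central column and an outer column. There are at most two upper pieces. If there are two, they lie on opposite sides of $x=a$, so both outer columns are entered. The left one then contains $[-1,a]\times[-\delta,3R]$, so the central column has no flat piece. Lower pieces are symmetric. If either kind is absent, the total is thus at most $1+3$ or $2+2$.

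Now let there be $u\ge1$ upper and $\ell\ge1$ lower pieces. A column entered by both kinds has no flat piece. Indeed, such a piece would be confined to $|y|\le3\delta$, so it would be less than $2/R$ tall and at least $2$ wide. This excludes the central column and at least $u+\ell-2$ outer columns, leaving at most $4-u-\ell$ flat pieces.
\end{proof}

\begin{claim}
In the plane, $\Same(n)\le1/(\frac54n-1)$ for axis-parallel pieces. For mutually parallel squares and $n\ge23$, $\Same(n)\le1/(n+\lfloor(n-4)/19\rfloor)$.
\end{claim}

Together with $\Same(n)\le1/n$, this gives the last two impossibility entries of the table.

\begin{proof}
The first bound is Corollary~\ref{iterate} with $r=4$.

For the second, let $\theta$ be the orientation of the squares modulo $90^\circ$, and let $k=\lfloor(n-4)/19\rfloor\ge1$. Consider the points $\pm(1,0)$, $\pm(3,0)$, $\pm(0,3)$ in axes turned by $\theta$, where $0<|\theta|\le18^\circ$. Up to scaling and reflection, they are the points of Lemma~\ref{six} with $R=1$, $\delta=\tan|\theta|<1/3$ and $a=-3\delta$. So for any angle $\varphi$ and any $N>5k$, there is an arrangement $P_\varphi$ of $N$ pools whose defect exceeds $k$ whenever $1^\circ\le|\theta-\varphi|\le18^\circ$.

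To \emph{join} two arrangements in direction $\psi$, shrink them into the two ends of a segment of direction $\psi$. At most two non-overlapping squares contain this segment, and at most one if $\theta\ne\psi$. By Lemma~\ref{nest}, the defect of the join is at least the sum of the two defects minus $2$. If $\theta$ is at least $0.5^\circ$ from $\psi$, it is at least their sum minus $1$, and so at least the larger of them.

Join $P_{0^\circ}$ and $P_{10^\circ}$ in direction $50^\circ$, obtaining defect above $k$ for $\theta\in[-18^\circ,28^\circ]$. Join $P_{45^\circ}$ and $P_{55^\circ}$ in direction $0^\circ$, obtaining defect above $k$ for $\theta\in[27^\circ,73^\circ]$. These intervals cover all orientations. Finally, join the two results in direction $27.5^\circ$. The defect is at least $2(k+1)-2>k$ for $\theta\in[27^\circ,28^\circ]$, and it exceeds $k$ for all other $\theta$ as well. Since $n+k\ge4(5k+1)$, we may take the total number of pools to be $n+k$. Then $\rho<n$ in every orientation.
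\end{proof}

\section{Splits and Covers}\label{tools}

From now on all pieces are axis-parallel. A \emph{block} is a $2$-fat rectangle, so it is a union of two squares. If $k$ pieces cover a region worth at least $k$ to an agent, then one of them is worth at least $1$ to him. We use this without comment.

For $\kappa\in\{1,2\}$, put
\[
f_\kappa(1)=\kappa,\qquad f_\kappa(n)=4n-6+\kappa\quad(n\ge2).
\]

\begin{lemma}[Splitting]\label{split}
Let $B_1,B_2$ be non-overlapping regions. Suppose each of $n\ge2$ agents values their union at least $D$, where $D\ge4n-8+2\kappa$. Then one of the following holds.
\begin{itemize}
\item The agents \emph{split} into two non-empty groups, of sizes $n_1$ and $n_2$, such that everyone in group $j$ values $B_j$ at least $f_\kappa(n_j)$.
\item One of the two regions is worth more than $D-\kappa$ to every agent.
\end{itemize}
\end{lemma}

\begin{proof}
Number the agents so that $V_1(B_1)\ge\dots\ge V_n(B_1)$. If $V_1(B_1)<\kappa$, the second alternative holds for $B_2$. Otherwise take the largest $k\le n-1$ with $V_k(B_1)\ge f_\kappa(k)$, and send agents $1,\dots,k$ to $B_1$. If $k\le n-2$, the others value $B_2$ above $D-f_\kappa(k+1)\ge f_\kappa(n-k)$, so the agents split. If $k=n-1$, they split unless $V_n(B_2)<\kappa$. In that case the second alternative holds for $B_1$.
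\end{proof}

\section{Division Procedures}\label{proc}

\subsection{Four walls, guillotine cuts}

Every block has \emph{price} $2$. We may also assign it price $1$ if (a) $2$-fat pieces are allowed, or (b) it consists of two non-overlapping squares, one of which is worthless to all agents. The next claim gives $\Prop(n)\ge1/(4n-4)$ for squares and $\Prop(n)\ge1/(4n-5)$ for $R\ge2$.

\begin{claim}
If each of $n$ agents values a block $B$ of price $\kappa$ at least $f_\kappa(n)$, then they can be served inside $B$ by guillotine cuts.
\end{claim}

\begin{proof}
Let $B=[0,L]\times[0,1]$ with $1\le L\le2$. In case (b), let the right half be the worthless one. Observe that
\begin{equation}\label{cover}
\text{for $0\le x\le L/2$, some $\kappa$ pieces inside $[x,L]\times[0,1]$ contain all of its value.}
\end{equation}
Indeed, this rectangle is a block, and in case (b) the square $[x,x+1]\times[0,1]$ suffices. Taking $x=0$ settles $n=1$. For $n\ge2$ we use induction.

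\emph{(1) Halve the block.} We may assume that everyone values the left half at least $4n-6$. In case (b) this is given. Otherwise both halves are blocks of price $\kappa$, and we apply Lemma~\ref{split} with $D=f_\kappa(n)$. If the agents split, induction finishes the proof. If not, the assumption holds after a possible reflection.

\emph{(2) Peel off a strip.} Take the least $x\le L/2$ such that everyone values $[0,x]\times[0,1]$ at least $4n-6$. Some agent values it at exactly $4n-6$, and so values the rest of $B$ at least $\kappa$. If $x\ge1/2$, serve him there by \eqref{cover}. The left part is then a block worth at least $4n-6\ge f_2(n-1)$ to the others, and induction applies. So assume $x<1/2$.

\emph{(3) Halve again.} Apply Lemma~\ref{split}, with price $1$ and $D=4n-6$, to the squares $[0,\frac12]\times[0,\frac12]$ and $[0,\frac12]\times[\frac12,1]$. If the agents split, ignore all value to the right of these squares. The blocks $[0,1]\times[0,\frac12]$ and $[0,1]\times[\frac12,1]$ are then of type (b), and induction applies. Otherwise one of the squares, say the lower, is worth more than $4n-7$ to everyone.

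\emph{(4) Peel off an L-shape.} Take the least $s\le1/2$ such that everyone values $[0,s]^2$ at least $4n-7$. Some agent values it at exactly $4n-7$, and so values the rest of $B$ at least $\kappa+1$. That value is covered by the square $[0,1-s]\times[s,1]$ and the $\kappa$ pieces given by \eqref{cover} for $x=s$. Serve him with one of these pieces; a straight cut separates it from $[0,s]^2$. If $n=2$, the other agent takes $[0,s]^2$. If $n\ge3$, the others divide it by induction, since $4n-7\ge f_2(n-1)$.
\end{proof}

\subsection{Three and two walls}

All value now lies in the unit square. As in \cite{FS}, a \emph{valley} is the interior of the part of $[0,1]\times[0,\infty)$ above a step function, its \emph{floor}. The \emph{steps} are the maximal horizontal segments of the floor.

A \emph{chord} is a maximal horizontal segment in the valley. The chords with a given projection on the $x$-axis form a rectangle, which we call a \emph{cell}. The base of each cell contains a step, and each step lies in the base of one cell. A cell whose base is a single step is a \emph{pit}. A \emph{corner square} of a cell is a square whose bottom side lies in the cell's base and shares an endpoint with it. The largest one is the cell's \emph{full square}. Corner squares may rise above their cell, but they stay in the valley.

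A region is \emph{light} if it is worth at most $1$ to every agent still waiting. A cell is \emph{shallow} if all of its value lies in its full square. The unbounded cell is always shallow. A valley is \emph{good} if each of its cells is light or shallow.

\begin{claim}\label{valley}
If each of $n\ge1$ agents values a good valley with $m$ steps at least $m+2(n-1)$, then they can be served with squares inside it.
\end{claim}

\begin{proof}
We use induction on $n$, and for fixed $n$ on $m$. If a bounded pit is light, raise its step to the top of the pit. This removes at least one step, costs each agent at most $1$, and leaves the other cells unchanged. So assume that no bounded pit is light. Then the full square of every pit is worth at least $1$ to somebody. (An unbounded pit is the whole valley.)

Among all corner squares worth at least $1$ to somebody, choose one, $Q$, whose top is lowest. Let $t$ be the height of its top. Then
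\begin{equation}\label{light}
\text{every cell with base below $t$ has a light corner square with top $t$ at each bottom corner.}
\end{equation}
To see this, note that the lowest step under the cell is the base of a pit. That pit is no wider than the cell and its base is no higher, yet its full square reaches height $t$. Hence so does the full square of the cell, and the two corner squares exist. They are light by continuity and the minimality of $t$.

Give $Q$ to an agent who values it at least $1$. If $n=1$, we are done. Otherwise assume by symmetry that $Q=[a,c]\times[h,t]$ is at the left corner of its cell. Raise the floor over $[a,c]$ to height $t$.

\emph{Enough value remains.} Suppose $r$ steps meet the range $a<x<c$. Since a step begins at $a$, the new floor has at most $m-r+2$ steps. Consider one of the $r$ steps. Its height $h'$ is at most $h$, so the left end $a'$ of its cell is at least $a$. The light corner square at $(a',h')$ given by \eqref{light} has side $t-h'\ge c-a$. It therefore contains everything removed above that step. So each agent loses at most $r$, and keeps at least $(m-r+2)+2(n-2)$.

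\emph{The new valley is good.} Let $E$ be a new cell. If its left end is not $c$ and its right end is not $a$, then its chords are old chords. So $E$ lies in an old cell of the same width, and it inherits being light or shallow. Otherwise $E$ lies below height $t$. Let $h'$ be the height of its base. If its width is at least $t-h'$, it is shallow. If not, consider its bottom corner on the side away from $Q$. This is also a bottom corner of an old cell, namely the cell of a step in the base of $E$. The light square given there by \eqref{light} contains $E$.

The remaining $n-1$ agents are now served by induction.
\end{proof}

A flat floor has $m=1$, so $\Prop(n)\ge1/(2n-1)$ with three walls. The same bound holds with two walls, since we may add a third wall beyond a corner square that contains all the value.

\subsection{One and zero walls}

These reductions are from \cite{FS}. Suppose $n\ge2$ agents value a half-plane at $2n-2$. Move a knife perpendicular to the wall until some agent values the quarter-plane behind it at $1$. He takes a large square there. The others value the remaining quarter-plane at least $2(n-1)-1$, which suffices.

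Suppose $n\ge4$ agents value the plane at $2n-4$. Move a knife until two agents value the half-plane behind it at least $2$, while the others value it at most $2$. Those two divide it. The others value the remaining half-plane at least $2(n-2)-2$, which suffices. For $n=2,3$, let the plane be worth $n$, and cut off a half-plane worth $1$ for the first agent who accepts it. What remains is worth at least $n-1$ to the other one or two agents, which again suffices.

\subsection{Four walls, guillotine cuts, identical valuations}

Fix one measure $V$. A rectangle \emph{holds} $k$ if guillotine cuts can extract from it $k$ squares, each worth at least $1$. Given a rectangle $B$ with one side chosen as its base, let $B[y]$ be the rectangle of height $y$ erected on that base, on the same side as $B$.

\begin{lemma}[Height]\label{height}
Let $B$ have base $b$ and height $h\le2b$, and let $V(B)\ge2n$, where $n\ge1$. Then either
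\begin{itemize}
\item[(i)] $B$ holds $n$, or
\item[(ii)] for some $H$ with $h<H\le b/2$, $B[H]$ holds $n$ and $B[b-H]$ holds $n+1$.
\end{itemize}
\end{lemma}

For a block, (ii) is impossible. So the lemma gives $\Same(n)\ge1/(2n)$ with four walls.

\begin{proof}
For a block the assertion does not depend on the choice of base. We may therefore assume $B=[0,b]\times[0,1]$ with $b\ge1$, and, scaling $V$ down, $V(B)=2n$. We use induction on $n$.

Let $n=1$, and let a vertical cut at $x$ bisect the value. If $x\le1$ or $x\ge b-1$, a unit square at one end of $B$ gives (i). Otherwise the squares $[0,x]^2$ and $[x,b]\times[0,b-x]$ give (ii), with $H=\min(x,b-x)$.

Let $n\ge2$. Choose $0=x_0<x_1<\dots<x_n=b$ cutting $B$ into vertical slabs worth $2$ each. The \emph{quota} of a union of slabs is their number.

\emph{Case A: for some $0<k<n$, each side of the cut $x_k$ either holds its quota or is at least $1/2$ wide.} By induction, each side satisfies (i) or (ii), with its bottom as the base. If both satisfy (i), so does $B$. Otherwise choose a side satisfying (ii), with $H$ as large as possible. Both sides hold their quotas below height $H$, and the chosen side holds one more below height $b-H\ge H$. So $B$ satisfies (ii).

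\emph{Case B: there is no such cut.} Then $x_k<1/2$ and $x_{k+1}>b-1/2$ for some $0\le k<n$. The two \emph{ends} $[0,x_k]\times[0,1]$ and $[x_{k+1},b]\times[0,1]$ have quotas $k$ and $k'=n-1-k$, which are not both zero. An end with a positive quota does not hold it, or we would be in Case A. By induction it satisfies (ii), with its outer side, of length $1$, as the base. Let $H$ and $H'$ be the heights obtained for the left and right ends, taking $0$ for an end with quota zero. By symmetry assume $H\ge H'$, so that $H>0$. Then
\[
[0,1-H]\times[0,1]\ \text{ holds }k+1,\qquad [b-H',b]\times[0,1]\ \text{ holds }k'.
\]
These rectangles do not overlap, since $1-H\le b-H'$. So $B$ holds $n$.
\end{proof}

\begin{claim}
If $R\ge2$, then $n$ agents with the same measure can be served by guillotine cuts in any block worth $2n-1$.
\end{claim}

\begin{proof}
A single agent takes the whole block. For $n\ge2$, let the block be $[0,b]\times[0,1]$ with $1\le b\le2$. Cut it at $0=x_0<\dots<x_{2n-1}=b$ into slabs worth $1$, and choose $u$ with $x_u\le b/2\le x_{u+1}$.

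If $u=2k-1$, the two halves are blocks worth at least $2k-1$ and $2(n-k)-1$, and induction applies.

If $u=2k$, the ends $[0,x_u]\times[0,1]$ and $[x_{u+1},b]\times[0,1]$ are worth $2k$ and $2k'$, where $k'=n-1-k$. Give them quotas $k$ and $k'$. If an end holds a positive quota $j$, the rest is a block worth $2(n-j)-1$, and induction applies. Otherwise each end with a positive quota satisfies (ii) of Lemma~\ref{height}, with its outer side as the base. Comparing $H$ with $H'$ as in Case B gives $n$ squares.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Future Work}\label{future}

The main gap left by \cite{FS} remains. With four walls and different valuations, the best guarantee lies between $1/(4n-4)$ and $1/(2n)$. Case B of Lemma~\ref{height} shows the difficulty: the extra square may appear at either end, and we do not know how to assign it when the agents disagree. Gaps also remain for the half-plane and the plane. For freely rotating squares in the plane, we have no upper bound below $1/n$.

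\end{document}
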